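\documentclass[12pt, a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,amscd}
\usepackage[top=30truemm,bottom=30truemm,left=22truemm,right=22truemm]{geometry}
{\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}

\newcommand{\D}{{\rm D}}
\newcommand{\Db}{{\rm D^b}}
\newcommand{\coh}{{\rm coh}}
\newcommand{\Qcoh}{{\rm Qcoh}}
\newcommand{\Dcoh}{{\rm Dcoh}}
\newcommand{\DQcoh}{{\rm DQcoh}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hPhi}{\widehat{\Phi}}
\newcommand{\tP}{\widetilde{P}_G}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[A short proof of Hirano's theorem]{A short proof of Hirano's theorem on derived factorization categories of gauged Landau-Ginzburg models}
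\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirano showed that a Fourier-Mukai equivalence, or fully faithful functor, passes to derived factorization categories when its kernel lives on the fibre product of the potentials and is equivariant for a reductive group. We give a short and elementary proof. It takes place in the ordinary derived category of the abelian category of equivariant factorizations, where one cofree resolution handles both the group and the potential.

The proof uses no adjoint kernels, Grothendieck duality or enhancements. It applies to every affine algebraic group in characteristic zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Let an algebraic group $G$ act on a smooth variety $X$, and let $W$ be a semi-invariant function on $X$. The \emph{gauged Landau-Ginzburg (LG) model} $(X,W)^G$ has a \emph{derived factorization category} $\Dcoh_G(X,W)$. Its objects are pairs of equivariant coherent sheaves with maps in both directions that compose to $W$.

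An equivalence of derived categories that respects the potentials and the group actions should induce an equivalence of these categories. Baranovsky and Pecharich \cite{bp} proved this for trivial $G$ and flat potentials on smooth Deligne-Mumford stacks. Ballard, Deliu, Favero, Isik and Katzarkov \cite{bdfik} extended their result using a theory of resolutions of factorizations. Hirano \cite{hirano} then treated reductive groups and arbitrary potentials.

One source of difficulty is that a factorization has no cohomology sheaves, so truncation arguments are not available in $\Dcoh_G(X,W)$. A \emph{complex} of factorizations does have cohomology. We show that Hirano's theorem follows quickly if one works with such complexes and totalizes only at the end.

\subsection{Main results}
We work over an algebraically closed field $k$ of characteristic zero. Fix an affine algebraic group $G$ and a character $\chi$ of $G$. For $i=1,2$, let $X_i$ be a smooth quasi-projective $G$-variety with a $\chi$-semi-invariant function $W_i:X_i\to\mathbb{A}^1$. Write
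$$Z:=X_1\times_{\mathbb{A}^1}X_2,\qquad j:Z\hookrightarrow X_1\times X_2,\qquad \pi_i:X_1\times X_2\to X_i,\qquad q_i:=\pi_i j.$$

Let $P_G\in\Db(\coh_GZ)$, and let $P\in\Db(\coh Z)$ be the underlying complex. The function $\pi_2^*W_2-\pi_1^*W_1$ annihilates each term $N$ of $j_*P_G$, so $(0\to N\to0)$ is a factorization of it. Totalizing the resulting complex of factorizations gives
$$\tP\in\Dcoh_G(X_1\times X_2,\pi_2^*W_2-\pi_1^*W_1).$$
For a kernel $K$, whether a complex or a factorization, put $\Phi_K:={\bf R}\pi_{2*}(\pi_1^*(-)\otimes^{\bf L}K)$.

\begin{thm}[Theorem \ref{main}]\label{intro}
Suppose that the support of $P$ is proper over $X_2$. If $\Phi_{j_*P}:\Db(\coh X_1)\to\Db(\coh X_2)$ is fully faithful, then
$$\Phi_{\tP}:\Dcoh_G(X_1,W_1)\to\Dcoh_G(X_2,W_2)$$
is fully faithful. If the first functor is an equivalence, so is the second.
\end{thm}

This contains \cite[Theorem 1.1]{hirano}, which also assumes that $G$ is reductive and that the support of $P$ is proper over $X_1$. As there, the $W_i$ need not be flat, and no idempotent completion is taken. The two applications in \cite{hirano} therefore hold for all affine algebraic groups (Corollaries \ref{flop} and \ref{equiv}).

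The proof in \cite{hirano} obtains the case of trivial $G$ from the method of \cite{bdfik}, and then restores $G$ through comodules over comonads. It needs an adjoint integral functor for factorizations, built from a compactification, Grothendieck duality and extension by zero. It also needs a long verification that this adjunction respects the comonads.

For graded LG models, Halpern-Leistner and Sam \cite{hls} have a brief argument which transports an equivalence to the zero fibres, and from there to singularity categories. It rests on the $\infty$-categorical description of coherent complexes on a fibre product as linear functors (see \cite{bnp}). To reach factorizations one must also compare them with singularity categories. The proof below needs none of these tools.

\subsection{Sketch of the proof of Theorem 1.1}
Let $\cF_i$ be the abelian category of quasi-coherent equivariant factorizations of $W_i$. Applying the kernel to each component gives the functor $\hPhi$ in the following commutative diagram. Here $U$ forgets the group action and the two structure maps.
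$$\begin{CD}
\Db(\Qcoh X_1) @<{U}<< \Db(\cF_1) @>{\Tot}>> \DQcoh_G(X_1,W_1)\\
@V{\Phi_{j_*P}}VV @V{\hPhi}VV @VV{\Phi_{\tP}}V\\
\Db(\Qcoh X_2) @<{U}<< \Db(\cF_2) @>{\Tot}>> \DQcoh_G(X_2,W_2)
\end{CD}$$

\textbf{1st step:} We pass from the left column to the middle one. The functor $U$ has an exact right adjoint $R$, which also commutes with the integral functors. Every factorization is resolved by objects of the form $RM$, and truncating these resolutions transfers both full faithfulness and essential surjectivity.

\textbf{2nd step:} We pass from the middle column to the right one. Every object on the right is a totalization, and every morphism group on the right is an Ext group of $\cF_i$ in high degree.

The ingredients are familiar. The use of restriction and induction follows Elagin \cite{elagin} and Hirano. The first step is a way-out argument in the style of \cite[I.7]{hartshorne}, and cofree factorizations come from Positselski \cite{posi}; see also \cite[Section 2]{bdfik}. The second step adapts Buchweitz's comparison of Ext with Tate cohomology \cite{buchweitz}; see also \cite{orlov}. Bergh and Schn\"urer \cite{bs} have a related descent theorem for derived categories of stacks, which needs no reductivity but uses adjoints and duality. Our contribution is to carry out the descent in $\Db(\cF_i)$, for the group and the potential at once, without an adjoint of the integral functor.

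\subsection{Plan of the paper}
Section 2 proves the lifting statement behind the first step. Section 3 recalls factorizations and proves the comparison behind the second step. Section 4 constructs $\hPhi$ and deduces the theorem and its applications.

\subsection{Notation and convention}
All sheaves are quasi-coherent. In a bounded derived category, $\D^{\le a}$ and $\D^{\ge a}$ consist of the objects with cohomology in the indicated degrees, and $\tau_{\le a}$ is the canonical truncation. Exact functors of abelian categories act on complexes termwise. The essential image of a functor $\Phi$ is ${\rm Im}(\Phi)$.

\section{Cofree resolutions}

For $i=1,2$, let $U:\cF_i\to\cA_i$ be a faithful exact functor of abelian categories with an exact right adjoint $R$, and let $\varepsilon:UR\to{\rm id}$ be the counit.

\subsection{The resolution}
The adjunction passes to bounded derived categories. There $U$ commutes with truncations and detects the vanishing of each cohomology object. Since $U$ is faithful, the unit is a monomorphism on $\cF_i$. Starting from $F=F^0\in\cF_i$, we thus obtain exact sequences
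\begin{equation}\label{ses}
0\to F^n\to RUF^n\to F^{n+1}\to0\qquad(n\ge0).
\end{equation}
Splicing them gives a complex $C_n:=(RUF^0\to\cdots\to RUF^n)$ in degrees $0,\dots,n$, and a distinguished triangle
\begin{equation}\label{tri}
F\to C_n\to F^{n+1}[-n]\to F[1].
\end{equation}

\subsection{Lifts of functors}

\begin{dfn}\label{lift}
Let $\Phi:\Db(\cA_1)\to\Db(\cA_2)$ be an exact functor. It is \textbf{bounded} by $c\ge0$ if $\Phi(\D^{\le0})\subset\D^{\le c}$ and $\Phi(\D^{\ge0})\subset\D^{\ge-c}$. A \textbf{lift} of $\Phi$ is an exact functor $\hPhi:\Db(\cF_1)\to\Db(\cF_2)$ with isomorphisms of functors
$$\alpha:U\hPhi\xrightarrow{\sim}\Phi U,\qquad\beta:\hPhi R\xrightarrow{\sim}R\Phi$$
that respect the counits: $\varepsilon\Phi\circ U\beta=\Phi\varepsilon\circ\alpha R$.
\end{dfn}

\begin{prop}\label{descent}
Let $\Phi$ be fully faithful and bounded by $c$, and let $\hPhi$ be a lift of $\Phi$.
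\begin{itemize}
\item[$(1)$] The functor $\hPhi$ is fully faithful and bounded by $c$.
\item[$(2)$] If $F\in\cF_2$ and $UF\in{\rm Im}(\Phi)$, then $F\in{\rm Im}(\hPhi)$.
\end{itemize}
\end{prop}

\begin{proof}
(1) The bound follows from $\alpha$. Let $\mathcal{S}\subset\Db(\cF_1)$ consist of the objects $F$ such that $\hPhi$ is bijective on $\Hom(E,F)$ for every $E\in\Db(\cF_1)$. This is a triangulated subcategory. It contains every $RM$, because the identity in Definition \ref{lift} makes the following square commute:
$$\begin{CD}
\Hom(E,RM) @>{\beta\circ\hPhi(-)}>> \Hom(\hPhi E,R\Phi M)\\
@V{\cong}VV @VV{\cong}V\\
\Hom(UE,M) @>{\Phi(-)\circ\alpha}>> \Hom(U\hPhi E,\Phi M).
\end{CD}$$
In particular, for $F\in\cF_1$, all the complexes $C_n$ lie in $\mathcal{S}$. Let $E\in\D^{\le b}$ and $n>b+2c$. Then $\hPhi E\in\D^{\le b+c}$, while $F^{n+1}[-n]$ and its image under $\hPhi$ lie in $\D^{>b+c}$. So \eqref{tri} gives
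$$\Hom(E,F)\xrightarrow{\sim}\Hom(E,C_n),\qquad\Hom(\hPhi E,\hPhi F)\xrightarrow{\sim}\Hom(\hPhi E,\hPhi C_n).$$
Hence $\mathcal{S}$ contains $\cF_1$, and therefore all of $\Db(\cF_1)$.

(2) We first note that
\begin{equation}\label{lower}
\Phi A\in\D^{\ge n}\quad\Longrightarrow\quad A\in\D^{\ge n-c}.
\end{equation}
Indeed, $\Phi$ kills $\tau_{<n-c}A\to A$ for degree reasons, so this morphism is zero.

Both ${\rm Im}(\Phi)$ and ${\rm Im}(\hPhi)$ are triangulated subcategories, by full faithfulness. If $UF^n\in{\rm Im}(\Phi)$, then $RUF^n\in{\rm Im}(\hPhi)$ by $\beta$, and so $UF^{n+1}\in{\rm Im}(\Phi)$ by $\alpha$ and \eqref{ses}. By induction, every $RUF^n$, and hence every $C_n$, lies in ${\rm Im}(\hPhi)$.

Write $UF\cong\Phi A$ with $A\in\D^{\le b}$ and $b\ge0$. Choose $n>b+c$ and write $C_n\cong\hPhi B$. The morphism $UF\to UC_n$ is then identified with $\Phi(f)$ for some $f:A\to UB$. By \eqref{tri} and \eqref{lower}, the cone of $f$ lies in $\D^{>b}$. So $f$ identifies $A$ with $\tau_{\le b}UB=UE$, where $E:=\tau_{\le b}B$. It follows that $U$ carries the morphism $\hPhi E\to\hPhi B\cong C_n$ to one isomorphic to $UF\to UC_n$. As $U$ is faithful and exact, $\hPhi E$ is concentrated in degree zero and $H^0(\hPhi E)\cong H^0(C_n)=F$.
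\end{proof}

\section{Derived factorization categories of gauged LG models}

In this section $X$ is a smooth quasi-projective $G$-variety and $W$ is a $\chi$-semi-invariant function, that is, an invariant section of $\mathcal{O}(\chi)$. We write $N(\chi):=N\otimes\mathcal{O}(\chi)$.

\subsection{Factorization categories}

A \textbf{factorization} is a diagram
$$E=\Bigl(E_1\xrightarrow{\varphi_1}E_0\xrightarrow{\varphi_0}E_1(\chi)\Bigr)$$
in $\Qcoh_GX$ with $\varphi_0\varphi_1=W$ and $\varphi_1\varphi_0=W$; we omit twists of morphisms from the notation. A morphism $E\to F$ is a pair $(f_1,f_0)$ commuting with the structure maps. Factorizations form an abelian category $\cF$, in which exactness is checked on components. It has the autoequivalence
$$T(E):=\Bigl(E_0\xrightarrow{-\varphi_0}E_1(\chi)\xrightarrow{-\varphi_1}E_0(\chi)\Bigr).$$

Any equivariant maps $h_0:E_0\to F_1$ and $h_1:E_1(\chi)\to F_0$ define a morphism $(\varphi_0h_1+h_0\varphi_1,\ \varphi_1h_0+h_1\varphi_0)$, called \textbf{null-homotopic}. The quotient ${\rm K}$ of $\cF$ by these morphisms is triangulated, with shift $T$. The \textbf{totalization} $\Tot(E^\bullet)$ of a bounded complex in $\cF$ is $\bigoplus_nT^{-n}E^n$, with the differential of $E^\bullet$ added to the structure maps.

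\begin{dfn}[\cite{posi}, \cite{ep}]
The category $\DQcoh_G(X,W)$ is the quotient of ${\rm K}$ by the thick subcategory generated by totalizations of short exact sequences. The same construction with coherent components gives $\Dcoh_G(X,W)$.
\end{dfn}

Totalization preserves homotopies and cones, and bounded exact complexes totalize to zero in the quotient. We therefore have an exact functor
$$\Tot:\Db(\cF)\to\DQcoh_G(X,W),$$
which sends each object of $\cF$ to itself.

The following standard facts are already needed to define integral functors on $\Dcoh_G$. We recall why they hold, to make clear that $G$ need not be reductive.

\begin{lem}[cf. \cite{thomason}, {\cite[Section 1]{ep}}, {\cite[Proposition 3.11]{bfk}}]\label{standard}\hfill
\begin{itemize}
\item[$(1)$] An equivariant sheaf on $X$ is the union of its coherent equivariant subsheaves, and these are quotients of equivariant vector bundles.
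\item[$(2)$] There is an integer $d$ such that every object of $\Qcoh_GX$ has an injective resolution of length at most $d$.
\item[$(3)$] If $I\in\cF$ has injective components, then $\Hom_{\rm K}(E,I)=\Hom_{\DQcoh_G}(E,I)$ for all $E\in\cF$.
\item[$(4)$] The functor $\Dcoh_G(X,W)\to\DQcoh_G(X,W)$ is fully faithful.
\end{itemize}
\end{lem}

\begin{proof}
(1) This is proved in \cite[Sections 1 and 2]{thomason}.

(2) By (1) and Baer's criterion, it suffices to bound the degrees of the equivariant Ext groups from a coherent $M$ to any $N$. They are the abutment of a spectral sequence with terms $H^p(G,\Ext_X^q(M,N))$. These terms vanish for $q>2\dim X$, as $X$ is smooth. They vanish for $p>\dim G$, since in characteristic zero reductive groups have cohomological dimension $0$ and $\mathbb{G}_a$ has cohomological dimension $1$.

(3) The Hom complex into $I$ is an exact functor on $\cF$, so it takes the totalization of a short exact sequence to an acyclic complex.

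(4) Fix a coherent $E$. Put $h:=\varinjlim\Hom_{\rm K}(E',-)$, the colimit being over the morphisms $E'\to E$ in ${\rm K}$ with $E'$ coherent that become invertible in $\Dcoh_G$. This is a cohomological functor on ${\rm K}$, equal to $\Hom_{\Dcoh_G}(E,-)$ on coherent factorizations. By (1), a short exact sequence in $\cF$ is a directed union of coherent ones, so $h$ kills its totalization. Thus $h$ descends to $\DQcoh_G$, where Yoneda's lemma identifies it with $\Hom(E,-)$.
\end{proof}

\subsection{Cofree factorizations}\label{cofree}

For $N\in\Qcoh_GX$, consider the contractible factorizations
$$R_0N:=\Bigl(N\xrightarrow{1}N\xrightarrow{W}N(\chi)\Bigr),\qquad R_1N:=\Bigl(N\xrightarrow{W}N(\chi)\xrightarrow{1}N(\chi)\Bigr).$$
A morphism to or from one of these is freely determined by one of its components:
\begin{gather*}
\Hom(E,R_lN)=\Hom(E_l,N)\quad(l=0,1),\\
\Hom(R_0N,E)=\Hom(N,E_1),\qquad\Hom(R_1N,E)=\Hom(N(\chi),E_0).
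\end{gather*}
By the first line, $R':=R_1\oplus R_0$ is right adjoint to
$$U':\cF\to\Qcoh_GX,\qquad E\mapsto E_1\oplus E_0.$$
So every factorization embeds in one with injective components. By Lemma \ref{standard}\,(2), it has a right resolution of length at most $d$ by such factorizations.

By the second line and Lemma \ref{standard}\,(1), every factorization is a quotient of a \textbf{flat} one, meaning one with $\mathcal{O}_X$-flat components. Since $X$ is smooth, flat resolutions can be taken of length at most $\dim X$. Hence $\Db(\cF)$ is the homotopy category of bounded complexes of flat factorizations modulo the acyclic ones. The same description holds for $\Db(\Qcoh X)$.

Next let $\sigma,p:G\times X\to X$ be the action and the projection, and let $G$ act on $G\times X$ by left translation on the first factor. The forgetful functor $\Res:\Qcoh_GX\to\Qcoh X$ has the usual right adjoint $\Ind:=\sigma_*p^*$, whose counit is restriction to $\{e\}\times X$. As $\sigma$ and $p$ are affine and flat, $\Ind$ is exact and preserves flatness. We set
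$$U:=\Res\circ\,U':\cF\to\Qcoh X,\qquad R:=R'\circ\Ind.$$
These functors are as in Section 2, and both preserve flatness.

\subsection{Morphisms as Ext groups}

\begin{prop}\label{stable}
Let $d$ be as in Lemma \ref{standard}, and let $E,F\in\Db(\cF)$. If $E\in\D^{\ge a}$ and $F\in\D^{<a-d}$ for some $a$, then
$$\Tot:\Hom_{\Db(\cF)}(E,F)\to\Hom_{\DQcoh_G}(\Tot E,\Tot F)$$
is bijective.
\end{prop}

\begin{proof}
Call a pair $(E,F)$ \emph{good} if the map induced by $\Tot$ on $\Hom(E,F[n])$ is surjective for $n=0$ and bijective for $n\ge1$.

We first show that $(E,I)$ is good when $E,I\in\cF$ and $I$ has injective components. For $n=0$, Lemma \ref{standard}\,(3) says that the map is surjective and that its kernel consists of the null-homotopic morphisms. Now put $C:=R'U'I$. The unit gives an exact sequence
$$0\to I\to C\to I'\to0.$$
It splits in each component, so $I'$ has injective components. The factorization $C$ is contractible, and it is an injective object of $\cF$ by adjunction. The connecting morphism $I'\to I[1]$ therefore gives commutative squares
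$$\begin{CD}
\Ext^{n-1}_{\cF}(E,I') @>>> \Ext^n_{\cF}(E,I)\\
@V{\Tot}VV @VV{\Tot}V\\
\Hom_{\DQcoh_G}(E,T^{n-1}I') @>{\sim}>> \Hom_{\DQcoh_G}(E,T^nI),
\end{CD}$$
whose top arrow is surjective for $n=1$ and bijective for $n\ge2$.

For $n=1$, the kernel of the top arrow consists of the morphisms $E\to I'$ that lift to $C$. Such a morphism is null-homotopic, because $C$ is contractible. Conversely, a null-homotopic morphism lifts, because its homotopy lifts along the componentwise splitting. So the top and left arrows are surjections with the same kernel, and the right arrow is bijective. The case $n\ge2$ follows by induction on $n$, applied to $I'$.

Goodness is preserved on replacing $E$ by $E[-1]$ or $F$ by $F[1]$. By the five lemma, it is also preserved by extensions in either variable. An object of $\D^{\ge0}$ is an iterated extension of objects $E[-i]$ with $E\in\cF$ and $i\ge0$. By Section \ref{cofree}, an object of $\D^{\le-d}$ is an iterated extension of objects $I[i]$ with $I$ as above and $i\ge0$. Hence every pair in $\D^{\ge0}\times\D^{\le-d}$ is good. Taking $n=1$ and shifting gives the proposition.
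\end{proof}

\section{Main results}

We return to the setting of Section 1.2. Let $\cF_i$ be the category of factorizations of $(X_i,W_i)^G$, with the functors $U$ and $R$ of Section \ref{cofree}. Put
$$\Phi:=\Phi_{j_*P}:\Db(\Qcoh X_1)\to\Db(\Qcoh X_2).$$

\subsection{Lifting the integral functor}

We choose a model of the kernel for which no derived direct image is needed.

\begin{lem}\label{kernel}
There is a quasi-isomorphism $P_G\to Q$ of bounded complexes in $\Qcoh_GZ$ such that $V\otimes Q^n$ is $q_{2*}$-acyclic for all $n$ and all flat sheaves $V$ on $Z$.
\end{lem}

\begin{proof}
Let $Z'$ be the disjoint union of the members of a finite affine open cover of $Z$. The map $u:G\times Z'\to Z$, $(g,z)\mapsto gz$, is equivariant and faithfully flat, so every equivariant sheaf $N$ embeds in $u_*u^*N$. Since $G\times Z'$ is affine, $u$ and $q_2u$ are affine morphisms. Hence $V\otimes u_*u^*N\cong u_*u^*(V\otimes N)$ is $q_{2*}$-acyclic.

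Choose a bounded below resolution $P_G\to Q'$ by sheaves of the form $u_*u^*N$, and put $Q:=\tau_{\le m}Q'$ for $m\gg0$. The last term of $Q$ has the required property by dimension shifting, because $V\otimes-$ is exact and ${\bf R}^iq_{2*}=0$ for $i>\dim Z$.
\end{proof}

\begin{prop}\label{geometry}
The functor $\Phi$ is bounded. It has a lift $\hPhi:\Db(\cF_1)\to\Db(\cF_2)$ such that $\Tot\circ\,\hPhi\cong\Phi_{\tP}\circ\Tot$.
\end{prop}

\begin{proof}
Consider the bounded complex of additive functors
$$S(M):=q_{2*}(q_1^*M\otimes Q),$$
extended to bounded complexes $M$ by taking total complexes. By Lemma \ref{kernel}, $S$ computes $\Phi$ on bounded complexes of flat sheaves. Every sheaf has a flat resolution of length at most $\dim X_1$, so $\Phi$ is bounded.

The terms of $S$ act on equivariant sheaves and commute with twisting by $\chi$. They take multiplication by $W_1$ to multiplication by $W_2$, since $q_1^*W_1=q_2^*W_2$. So $S$ acts on factorizations componentwise, and $US=SU$. In particular, $S$ takes acyclic bounded complexes of flat factorizations to acyclic complexes. This defines $\hPhi$ and $\alpha$.

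The same properties show that $SR'\cong R'S$, compatibly with the counits, which are projections onto direct summands. For $\Ind$ we have equivariant isomorphisms
\begin{align*}
S(\sigma_*p^*M)&\cong q_{2*}(\sigma_*p^*q_1^*M\otimes Q)&&\text{(base change; $\sigma$ is affine)}\\
&\cong q_{2*}\sigma_*(p^*q_1^*M\otimes\sigma^*Q)&&\text{(projection formula)}\\
&\cong\sigma_*(1\times q_2)_*\,p^*(q_1^*M\otimes Q)&&\text{(linearization $\sigma^*Q\cong p^*Q$)}\\
&\cong\sigma_*p^*S(M)&&\text{(base change; $p$ is flat).}
\end{align*}
On underlying sheaves, this chain makes sense with any closed subscheme of $G$ in place of $G$, and it commutes with restriction to that subscheme. For the subscheme $\{e\}$ it is the identity of $S(M)$. This is the compatibility with the counits of $\Ind$. Composing, we obtain $SR\cong RS$, compatibly with $\varepsilon$. As $R$ preserves flatness, this defines $\beta$, and $\hPhi$ is a lift.

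Finally, recall that derived tensor products and direct images of factorizations are defined by totalizing finite locally free and injective resolutions. They agree with the underived functors on factorizations with flat, respectively acyclic, components, because the resolutions then remain exact (cf. \cite[Section 2]{ls}). Let $E$ be a bounded complex of flat factorizations. The factorization $\pi_1^*\Tot E\otimes\Tot(j_*Q)$ represents $\pi_1^*\Tot E\otimes^{\bf L}\tP$, and its components are $\pi_{2*}$-acyclic by Lemma \ref{kernel}. Hence, naturally in $E$,
$$\Phi_{\tP}(\Tot E)\cong\pi_{2*}\bigl(\pi_1^*\Tot E\otimes\Tot(j_*Q)\bigr)\cong\Tot S(E).$$
The last isomorphism is the projection formula for $j$, with the usual sign rule for total complexes.
\end{proof}

\subsection{Main Theorem}

Assume now that the support of $P$ is proper over $X_2$, so that $\Phi$ preserves complexes with coherent cohomology. By $\alpha$, so does $\hPhi$. The totalization of such a complex is an iterated extension of shifts of its cohomology objects, so it lies in $\Dcoh_G$, which we identify with its essential image in $\DQcoh_G$. In particular, $\Phi_{\tP}$ preserves $\Dcoh_G$.

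\begin{thm}\label{main}
If $\Phi_{j_*P}:\Db(\coh X_1)\to\Db(\coh X_2)$ is fully faithful (resp.\ an equivalence), the same is true of $\Phi_{\tP}:\Dcoh_G(X_1,W_1)\to\Dcoh_G(X_2,W_2)$.
\end{thm}

\begin{proof}
We first extend the hypothesis to quasi-coherent complexes in the usual way. By \cite{neeman}, the category $\D(\Qcoh X_i)$ is compactly generated, its compact objects are the perfect complexes, and ${\bf R}\pi_{2*}$ preserves direct sums. As $X_i$ is smooth, the perfect complexes form $\Db(\coh X_i)$. So $\Phi_{j_*P}$, extended to $\D(\Qcoh X_1)$, preserves direct sums and compact objects. For compact $A$, the objects $B$ such that it is bijective on all $\Hom(A,B[n])$ form a localizing subcategory containing the compact objects. Hence every $B$ has this property. Fixing $B$ and varying $A$ in the same way, we conclude that $\Phi$ is fully faithful.

By Propositions \ref{geometry} and \ref{descent}, $\hPhi$ is fully faithful and bounded by some $c$. Choose $d$ as in Lemma \ref{standard} for both $X_1$ and $X_2$, and fix $n>2c+d$. Given $E,F\in\cF_1$, put $F':=(T^{-n}F)[n]\in\Db(\cF_1)$, so that $\Tot F'\cong F$. Proposition \ref{geometry} gives a commutative square
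$$\begin{CD}
\Hom_{\Db(\cF_1)}(E,F') @>{\hPhi}>> \Hom_{\Db(\cF_2)}(\hPhi E,\hPhi F')\\
@V{\Tot}VV @VV{\Tot}V\\
\Hom_{\DQcoh_G}(E,F) @>{\Phi_{\tP}}>> \Hom_{\DQcoh_G}(\Phi_{\tP}E,\Phi_{\tP}F).
\end{CD}$$
The objects $E$ and $\hPhi E$ lie in $\D^{\ge-c}$, while $F'$ and $\hPhi F'$ lie in $\D^{\le c-n}\subset\D^{<-c-d}$. By Proposition \ref{stable}, both vertical arrows are bijective. The top arrow is bijective too, so $\Phi_{\tP}$ is fully faithful on $\DQcoh_G(X_1,W_1)$, and hence on $\Dcoh_G(X_1,W_1)$.

Suppose that $\Phi_{j_*P}$ is an equivalence, and let $F\in\cF_2$ have coherent components. Then $UF\cong\Phi A$ for some $A\in\Db(\coh X_1)$. By Proposition \ref{descent}\,(2), $F\cong\hPhi E$ for some $E\in\Db(\cF_1)$. From $\Phi UE\cong UF\cong\Phi A$ we get $UE\cong A$, so $E$ has coherent cohomology. Thus $\Tot E$ lies in $\Dcoh_G(X_1,W_1)$, and $\Phi_{\tP}(\Tot E)\cong\Tot\hPhi E\cong F$.
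\end{proof}

\subsection{Applications}

For reductive $G$, the following statements are due to Hirano \cite[Corollaries 1.2 and 1.4]{hirano}. Here $G$ is any affine algebraic group.

\subsubsection{Flops of threefolds}
Let $X\xrightarrow{f}Y\xleftarrow{f^+}X^+$ be proper equivariant morphisms of $G$-varieties, with $X$ and $X^+$ smooth and quasi-projective. Assume that $\mathcal{O}_{X\times_YX^+}$ is the kernel of an equivalence $\Db(\coh X)\cong\Db(\coh X^+)$, as it is for flops of threefolds \cite{bridgeland}, \cite{chen}.

\begin{cor}\label{flop}
For every semi-invariant function $W$ on $Y$, there is an equivalence
$$\Dcoh_G(X,f^*W)\cong\Dcoh_G(X^+,f^{+*}W).$$
\end{cor}

\begin{proof}
The scheme $X\times_YX^+$ is an invariant closed subscheme of $X\times_{\mathbb{A}^1}X^+$, proper over $X^+$. Apply Theorem \ref{main} to its structure sheaf.
\end{proof}

\subsubsection{Equivariant derived categories}
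For finite groups and projective varieties, the next result goes back to Ploog \cite{ploog}; compare also \cite[Theorem B]{bs}.

\begin{cor}\label{equiv}
Let $P_G\in\Db(\coh_G(X_1\times X_2))$ have support proper over $X_2$, and let $P$ be its underlying complex. If $\Phi_P:\Db(\coh X_1)\to\Db(\coh X_2)$ is fully faithful (resp.\ an equivalence), the same is true of $\Phi_{P_G}:\Db(\coh_GX_1)\to\Db(\coh_GX_2)$.
\end{cor}

\begin{proof}
Take $W_1=W_2=0$. The proof of Proposition \ref{geometry} shows that $\Phi_{P_G}$ is a lift of $\Phi$ for the adjunction $\Res\dashv\Ind$. By Lemma \ref{standard}\,(1), $\Db(\coh_GX_i)$ is the full subcategory of $\Db(\Qcoh_GX_i)$ of complexes with coherent cohomology. As in the proof of Theorem \ref{main}, Proposition \ref{descent} shows that $\Phi_{P_G}$ is fully faithful. If $\Phi_P$ is an equivalence, it also shows that the image of $\Db(\coh_GX_1)$ contains $\coh_GX_2$, which generates $\Db(\coh_GX_2)$.
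\end{proof}

\begin{thebibliography}{BDFIK}

\bibitem[BDFIK]{bdfik} M.~Ballard, D.~Deliu, D.~Favero, M.~U.~Isik and L.~Katzarkov, \emph{Resolutions in factorization categories}, Adv. Math. \textbf{295} (2016), 195--249.

\bibitem[BFK]{bfk} M.~Ballard, D.~Favero and L.~Katzarkov, \emph{A category of kernels for equivariant factorizations and its implications for Hodge theory}, Publ. Math. IH\'ES \textbf{120} (2014), 1--111.

\bibitem[BP]{bp} V.~Baranovsky and J.~Pecharich, \emph{On equivalences of derived and singular categories}, Cent. Eur. J. Math. \textbf{8} (2010), 1--14.

\bibitem[BNP]{bnp} D.~Ben-Zvi, D.~Nadler and A.~Preygel, \emph{Integral transforms for coherent sheaves}, J. Eur. Math. Soc. \textbf{19} (2017), 3763--3812.

\bibitem[BS]{bs} D.~Bergh and O.~M.~Schn\"urer, \emph{Conservative descent for semi-orthogonal decompositions}, Adv. Math. \textbf{360} (2020); arXiv:1712.06845.

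\bibitem[Br]{bridgeland} T.~Bridgeland, \emph{Flops and derived categories}, Invent. Math. \textbf{147} (2002), 613--632.

\bibitem[Bu]{buchweitz} R.-O.~Buchweitz, \emph{Maximal Cohen-Macaulay modules and Tate cohomology}, Math. Surveys Monogr. \textbf{262}, Amer. Math. Soc., 2021.

\bibitem[Ch]{chen} J.-C.~Chen, \emph{Flops and equivalences of derived categories for threefolds with only terminal Gorenstein singularities}, J. Differential Geom. \textbf{61} (2002), 227--261.

\bibitem[EP]{ep} A.~I.~Efimov and L.~Positselski, \emph{Coherent analogues of matrix factorizations and relative singularity categories}, Algebra Number Theory \textbf{9} (2015), 1159--1292.

\bibitem[El]{elagin} A.~D.~Elagin, \emph{Cohomological descent theory for a morphism of stacks and for equivariant derived categories}, Sb. Math. \textbf{202} (2011), 495--526.

\bibitem[HLS]{hls} D.~Halpern-Leistner and S.~V~Sam, \emph{Combinatorial constructions of derived equivalences}, J. Amer. Math. Soc. \textbf{33} (2020), 735--773; arXiv:1601.02030.

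\bibitem[Ha]{hartshorne} R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. \textbf{20}, Springer, 1966.

\bibitem[Hi]{hirano} Y.~Hirano, \emph{Equivalences of derived factorization categories of gauged Landau-Ginzburg models}, Adv. Math. \textbf{306} (2017), 200--278; arXiv:1506.00177.

\bibitem[LS]{ls} V.~A.~Lunts and O.~M.~Schn\"urer, \emph{Matrix factorizations and semi-orthogonal decompositions for blowing-ups}, J. Noncommut. Geom. \textbf{10} (2016), 907--979.

\bibitem[Ne]{neeman} A.~Neeman, \emph{The Grothendieck duality theorem via Bousfield's techniques and Brown representability}, J. Amer. Math. Soc. \textbf{9} (1996), 205--236.

\bibitem[Or]{orlov} D.~Orlov, \emph{Triangulated categories of singularities and D-branes in Landau-Ginzburg models}, Proc. Steklov Inst. Math. \textbf{246} (2004), 227--248.

\bibitem[Pl]{ploog} D.~Ploog, \emph{Equivariant autoequivalences for finite group actions}, Adv. Math. \textbf{216} (2007), 62--74.

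\bibitem[Po]{posi} L.~Positselski, \emph{Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence}, Mem. Amer. Math. Soc. \textbf{212} (2011), no.~996.

\bibitem[Th]{thomason} R.~W.~Thomason, \emph{Equivariant resolution, linearization, and Hilbert's fourteenth problem over arbitrary base schemes}, Adv. Math. \textbf{65} (1987), 16--34.

\end{thebibliography}

\end{document}
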